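\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,allcolors=black]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\ep}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\lu}{\underline{u}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Degenerate inclusions for the Schouten tensor]{Degenerate differential inclusions for the Schouten tensor: sharp existence, uniqueness and regularity}
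\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M^n,g_0)$ be a closed Riemannian manifold, $n\geq3$, and suppose that a possibly non-smooth conformal metric $\hat g$ satisfies $\lambda(\hat g^{-1}A_{\hat g})\in\overline{\Gamma_k^+}$ in the viscosity sense. We ask whether the conformal class then contains a smooth metric with $\lambda(g^{-1}A_g)\in\Gamma_k^+$. If $k=2$, or if $g_0$ is locally conformally flat, we show that it does unless $\hat g$ itself solves the equation $\lambda(g^{-1}A_g)\in\partial\Gamma_k^+$, and that solutions to this equation are unique up to scaling. Without local conformal flatness, both statements fail for every $n$ and every $3\leq k\leq n$. On an arbitrary manifold we show that it suffices for $\hat g$ to satisfy the strict inclusion outside a closed set of zero $(n-k+1)$-dimensional Hausdorff measure, and that this is optimal for $k\geq 3$. We also prove that every continuous viscosity solution to $\lambda(g^{-1}A_g)\in\partial\Gamma$ is locally $C^{1,1}$, for general cones $\Gamma$. These results answer several questions of Duncan \& Nguyen. Applications are given to the $\sigma_k$-Yamabe problem, Ricci pinching and nonlinear Green's functions.
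\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Main results}
Throughout, $(M^n,g_0)$ is a smooth, closed, connected Riemannian manifold with $n\geq3$, and $[g_0]$ is its class of smooth conformal metrics. The Schouten tensor $A_g=\frac{1}{n-2}\big(\Ric_g-\frac{R_g}{2(n-1)}g\big)$ of the metric $g_u=e^{-2u}g_0$ is
\[
A_{g_u}=\nabla^2u+du\otimes du-\tfrac12|du|^2g_0+A_{g_0},
\]
where derivatives and norms without a subscript refer to $g_0$. Let $\sigma_j$ be the elementary symmetric polynomials and $\Gamma_k^+=\{\lambda\in\R^n:\sigma_1(\lambda),\dots,\sigma_k(\lambda)>0\}$. The existence theory for the $\sigma_k$-Yamabe problem, initiated by Viaclovsky \cite{Via00} and Chang, Gursky \& Yang \cite{CGY02a}, starts from a metric $g\in[g_0]$ whose Schouten eigenvalues satisfy
\begin{equation}\label{adm}
\lambda(g^{-1}A_g)\in\Gamma_k^+\quad\text{on }M^n.
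\end{equation}
Limiting arguments, on the other hand, usually produce only a function $\hat u$ with
\begin{equation}\label{sub}
\lambda(g_{\hat u}^{-1}A_{g_{\hat u}})\in\overline{\Gamma_k^+}\quad\text{in the viscosity sense on }M^n,
\end{equation}
that is, a subsolution to the degenerate equation
\begin{equation}\label{deg}
\lambda(g_u^{-1}A_{g_u})\in\partial\Gamma_k^+\quad\text{on }M^n.
\end{equation}

The passage from \eqref{sub} to \eqref{adm} was studied by Duncan \& Nguyen \cite{DN}. Suppose that $k\geq 2$ and that $\hat u$ is a continuous subsolution. They showed in \cite[Theorem 1.1]{DN} that the analogue of \eqref{adm} for the trace-modified Schouten tensors can be achieved unless $g_{\hat u}$ is Ricci-flat, and that \eqref{adm} itself can be achieved if and only if \eqref{deg} has no $C^{1,1}$ solution. The second criterion concerns the whole conformal class, and cannot be checked by looking at $\hat u$. They left the following questions open (see Section 4 and Remark 1.5 of \cite{DN}).
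\begin{enumerate}
\item[(Q1)] If $\hat u$ is not itself a solution to \eqref{deg}, does some $g\in[g_0]$ satisfy \eqref{adm}?
\item[(Q2)] Are continuous viscosity solutions to \eqref{deg} unique up to additive constants?
\item[(Q3)] Do they belong to $C^{1,1}$?
\end{enumerate}
For cones containing $(1,0,\dots,0)$, the corresponding questions are answered positively in \cite[Theorem 1.9, Corollary 1.10]{DN} by means of a strong comparison principle. This excludes $\Gamma_k^+$ for every $k\geq2$, and the strong comparison principle is known to fail in general \cite{LNir}.

In this paper we answer (Q1)--(Q3) for all $n$ and $k$. We allow subsolutions to be upper semicontinuous functions $\hat u:M^n\to[-\infty,\infty)$ with $\hat u\not\equiv-\infty$. We denote by $Z(\hat u)$ the closed set of points at which $\hat u$ is not a strict subsolution (see Definition \ref{def}). If $\hat u\in C^2$, this is the zero set of $\sigma_k(\lambda(g_{\hat u}^{-1}A_{g_{\hat u}}))$. We write $\cH^m$ for $m$-dimensional Hausdorff measure.

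\begin{thm}\label{main}
Let $2\leq k\leq n$ and suppose that $\hat u$ satisfies \eqref{sub}.
\begin{enumerate}
\item[1.] Assume that $k=2$ or that $g_0$ is locally conformally flat. Then some $g\in[g_0]$ satisfies \eqref{adm} if and only if $\hat u$ is not itself a $C^{1,1}$ solution to \eqref{deg}. If $\hat u$ is such a solution, then every subsolution to \eqref{deg} differs from $\hat u$ by a constant.
\item[2.] For any $k$ and $g_0$, if $\cH^{n-k+1}(Z(\hat u))=0$, then some $g\in[g_0]$ satisfies \eqref{adm}.
\end{enumerate}
\end{thm}

For each $k\geq3$, local conformal flatness cannot be dropped from the first statement, and zero measure cannot be replaced by finite measure in the second:

\begin{thm}\label{ex}
Let $3\leq k\leq n$.
\begin{enumerate}
\item[1.] There is an ellipsoid $(M^n,g_0)$ in $\R^{n+1}$ such that $A_{g_0}\geq0$ on $M^n$ and $A_{g_0}>0$ outside a round sphere $\Sigma$ of dimension $n-k+1$, but no $g\in[g_0]$ satisfies \eqref{adm}.
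\item[2.] There is a smooth metric $g_0$, on $S^3$ if $n=3$ and on $S^2\times S^{n-2}$ if $n\geq4$, for which \eqref{deg} has uncountably many $C^{1,1}$ solutions, no two of which differ by a constant. If $n\geq4$, uncountably many of them are smooth, and one of them is not $C^2$.
\end{enumerate}
\end{thm}

Thus, in every dimension, $k=2$ is the only value in the range $2\le k\le n$ for which (Q1) and (Q2) have positive answers on all closed manifolds.

Apart from \cite{DN}, the criteria for \eqref{adm} that we know of are mostly of integral type. When $k=2$ and $n\in\{3,4\}$, it suffices to have one smooth metric with positive scalar curvature and positive total $\sigma_2$-curvature, by Chang, Gursky \& Yang \cite{CGY02a} and Ge, Lin \& Wang \cite{GLW10}. This answers (Q1) in those cases when $g_{\hat u}$ is smooth with positive scalar curvature. Smooth locally conformally flat metrics satisfying \eqref{sub} with $k\geq n/2$ were studied by Guan, Viaclovsky \& Wang \cite{GVW}, using their nonnegative Ricci curvature. In higher dimensions, the results of Guan, Lin \& Wang \cite{GLW04}, Sheng \cite{She}, Ge, Lin \& Wang \cite{GLW10} and, recently, Ge, Wang \& Wei \cite{GWW} assume that a Yamabe-type infimum over an infinite-dimensional set of metrics is positive. The hypotheses of Theorem \ref{main} involve a single metric.

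Most of our arguments apply to any cone $\Gamma$ such that
\begin{equation}\label{cone}
\Gamma\text{ is an open convex symmetric cone with vertex }0,\qquad\Gamma_n^+\subseteq\Gamma\subsetneq\Gamma_1^+,
\end{equation}
and to the corresponding equation
\begin{equation}\label{degG}
\lambda(g_u^{-1}A_{g_u})\in\partial\Gamma.
\end{equation}
We assume \eqref{cone} from now on, and call $g\in[g_0]$ \emph{admissible} if $\lambda(g^{-1}A_g)\in\Gamma$ on $M^n$. The answer to (Q3) is positive for all such cones, and is local:

\begin{thm}\label{reg}
Let $\Omega$ be an open subset of a smooth Riemannian manifold of dimension $n\geq3$. Every continuous viscosity solution to \eqref{degG} on $\Omega$ belongs to $C^{1,1}_{\mathrm{loc}}(\Omega)$.
\end{thm}

By Theorem \ref{ex}, $C^{1,1}$ cannot in general be improved to $C^2$. On Euclidean domains, local Lipschitz regularity was proved by Li, Nguyen \& Wang \cite{LNW18}.

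Our next result describes all solutions to \eqref{degG} on $M^n$, and identifies the obstruction to the existence of an admissible metric. Borrowing a term from weak KAM theory, we define the \emph{Aubry set}
\[
\cA=\bigcap\big\{Z(u):u\text{ is a subsolution to \eqref{degG} on }M^n\big\}.
\]
It is closed and depends only on $[g_0]$ and $\Gamma$. Let $\ell=\ell(\Gamma)$ be the least number of ones for which $(1,\dots,1,0,\dots,0)\in\Gamma$, so that $\ell(\Gamma_k^+)=k$.

\begin{thm}\label{str}
Suppose that $\hat u$ is a subsolution to \eqref{degG} on $M^n$.
\begin{enumerate}
\item[1.] There is an admissible metric in $[g_0]$ if and only if $\cA=\emptyset$.
\item[2.] If $\cA\neq\emptyset$, there is exactly one continuous viscosity solution $u$ to \eqref{degG} on $M^n$ with $u=\hat u$ on $\cA$. It satisfies $u\in C^{1,1}(M^n)$ and $u\geq\hat u$ on $M^n$.
\item[3.] We have $\cH^{n-\ell+1}(\cA\cap U)>0$ for every open set $U$ that meets $\cA$.
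\end{enumerate}
\end{thm}

\begin{rmk}
Our counterexamples apply to every cone with $\ell\geq3$, and the case $\ell=1$ is the one treated in \cite{DN}. For cones with $\ell=2$ other than $\Gamma_2^+$, Theorems \ref{reg} and \ref{str} apply, but we do not settle the analogues of (Q1) and (Q2).
\end{rmk}

Let us outline the proofs and their sources. Given a subsolution lying below a smooth function $\psi$, we solve a penalised equation of the form $f(\lambda(g_0^{-1}A_{g_u}))=N(u-\psi)_+$. This is in the spirit of Berman's approach to plurisubharmonic envelopes \cite{Berman}. We estimate the solutions with the test function $\Delta u+|du|^2$ of Chen \cite{Che} (see also Guan \& Wang \cite{GW03b}), and the key point is that the penalty term contributes with a favourable sign. Letting $N\to\infty$ regularises the subsolution and leads to Theorem \ref{reg}, whereas letting $N\to0$ produces the solution in Theorem \ref{str}. The description of an Aubry set through strict subsolutions, and its role as a uniqueness set, come from the theory of Hamilton--Jacobi equations: see Fathi \& Siconolfi \cite{FS} and Bernard \cite{Bernard}, and Mitake \& Tran \cite{MT} for uniqueness sets in a second order setting. To bound the size of $\cA$, we show that it obeys a maximum principle resembling the one in White \cite{Whi}, and then differentiate the nearest point projection, as in the curvature theory of closed sets \cite{San}. Finally, the first statement in Theorem \ref{main} follows by integrating against each of the Newton tensors $T_{k-1},\dots,T_0$ in turn. This global argument replaces the strong comparison principle.

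\subsection{Applications}
Theorem \ref{main} weakens the hypothesis under which the $\sigma_k$-Yamabe problem is known to be solvable.

\begin{cor}\label{yam}
Assume that $k=2$, or that $2\le k\le n$ and $g_0$ is locally conformally flat. If $\lambda(g_0^{-1}A_{g_0})\in\overline{\Gamma_k^+}$ on $M^n$ and $\sigma_k(\lambda(g_0^{-1}A_{g_0}))>0$ at one point, then some $g\in[g_0]$ satisfies \eqref{adm} and $\sigma_k(\lambda(g^{-1}A_g))\equiv1$.
\end{cor}

For $k=2$ the hypothesis reads $R_{g_0}\geq0$, $\sigma_2\geq0$ and $\sigma_2\not\equiv0$.

Extending a theorem of Aubin and Ehrlich, \cite[Theorem 1.14]{DN} shows that for $\alpha<\frac1{2(n-1)}$, a metric satisfying $\Ric_g\geq\alpha R_gg$, strictly at some point, is conformal to one satisfying the strict inequality everywhere. This does not extend to the endpoint:

\begin{cor}\label{ric}
The ellipsoid $\frac12(x_1^2+x_2^2)+x_3^2+\dots+x_{n+1}^2=1$ satisfies $\Ric_g\geq\frac{1}{2(n-1)}R_gg$, strictly outside one closed geodesic. No smooth conformal metric satisfies the strict inequality everywhere.
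\end{cor}

Following Li \& Nguyen \cite{LN}, a \emph{Green's function} for $\Gamma$ with distinct poles $p_1,\dots,p_\nu$ and strengths $c_1,\dots,c_\nu>0$ is a function $w=e^{-\frac{n-2}2u}$, where $u$ is a continuous viscosity solution to \eqref{degG} on $M^n\setminus\{p_1,\dots,p_\nu\}$, such that $d_{g_0}(x,p_i)^{n-2}w(x)\to c_i$ as $x\to p_i$. They proved in \cite[Theorem 1.2]{LN} that Green's functions exist if $g_0$ is admissible and $(-1,1,\dots,1)\in\Gamma$. For $\Gamma_k^+$ the latter condition means $k<n/2$. Conversely, by \cite[Theorem 1.15]{DN}, the existence of a Green's function implies that of an admissible metric if $(1,0,\dots,0)\in\Gamma$, and \cite[Remark 1.16]{DN} asks whether this assumption is needed. We prove:

\begin{thm}\label{green}
If there is a Green's function for $\Gamma$ with poles $p_1,\dots,p_\nu$, then \eqref{degG} has a subsolution on $M^n$ and $p_1,\dots,p_\nu\notin\cA$. If $(-1,1,\dots,1)\in\Gamma$, the converse holds, with arbitrary strengths. In particular:
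\begin{enumerate}
\item[1.] If $k=2$ or $g_0$ is locally conformally flat, the existence of a Green's function for $\Gamma_k^+$ implies that some $g\in[g_0]$ satisfies \eqref{adm}.
\item[2.] If $3\leq k<n/2$, the ellipsoid in Theorem \ref{ex} has Green's functions for $\Gamma_k^+$, although no $g\in[g_0]$ satisfies \eqref{adm}.
\end{enumerate}
\end{thm}

The paper is organised as follows. Section \ref{s2} treats the penalised equation. In Section \ref{s3} we prove Theorems \ref{reg} and \ref{str}, and in Section \ref{s4} we complete the proof of Theorem \ref{main}. Section \ref{s5} contains the examples of Theorem \ref{ex}, and Section \ref{s6} the applications.

\section{Regularisation of subsolutions}\label{s2}

For a symmetric $2$-tensor $B$, we write $B\in\Gamma$ to mean $\lambda(g_0^{-1}B)\in\Gamma$, and similarly for $\overline\Gamma$ and $\partial\Gamma$. These conditions depend only on the conformal class of $g_0$. The tensors in $\Gamma$ form an open convex cone, and $\Gamma+\overline\Gamma\subseteq\Gamma$. By the definition of $\ell$,
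\begin{equation}\label{rank}
\begin{gathered}
\text{every $B\geq0$ of rank at least $\ell$ lies in $\Gamma$,}\\
\text{every $B\in\Gamma$ has at least $\ell$ positive eigenvalues.}
\end{gathered}
\end{equation}
By \cite[Appendix A]{LN}, there is a symmetric, concave, $1$-homogeneous function $f\in C^\infty(\Gamma)\cap C^0(\overline\Gamma)$ with $f>0$ and $\partial_if>0$ in $\Gamma$, and $f=0$ on $\partial\Gamma$. We normalise $f(1,\dots,1)=1$ and put $F(B)=f(\lambda(g_0^{-1}B))$, $F^{ij}=\partial F/\partial B_{ij}$ and $\cF=F^{ij}(g_0)_{ij}$. Then $F$ is concave, $(F^{ij})>0$ and $\cF\geq1$ in $\Gamma$. For $B\in\overline\Gamma$ and $s\ge0$,
\begin{equation}\label{F}
F(B+sg_0)\geq F(B)+s,\qquad F(B)\leq\tfrac1n\tr B,\qquad|B|\leq C_\Gamma\tr B.
\end{equation}
The first two inequalities follow from concavity, symmetry and homogeneity. The third holds because $\overline\Gamma\cap\partial\Gamma_1^+=\{0\}$, see \cite[Lemma 3.3]{DN}.

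It will be useful to replace $A_{g_0}$ by an arbitrary smooth symmetric $2$-tensor $S$. We set
\[
W_S[u]=\nabla^2u+du\otimes du-\tfrac12|du|^2g_0+S,\qquad Q[u]=\Delta u+|du|^2.
\]

\begin{defn}\label{def}
Let $\Omega\subseteq M^n$ be open. An upper semicontinuous function $u:\Omega\to[-\infty,\infty)$ is an \emph{$S$-subsolution} if $W_S[\phi](x)\in\overline\Gamma$ whenever $\phi\in C^2$ and $u-\phi$ has a finite local maximum at $x$. When $\Omega=M^n$ we also require $u\not\equiv-\infty$. A continuous function $u$ is an \emph{$S$-supersolution} if $W_S[\phi](x)\notin\Gamma$ whenever $\phi\in C^2$ and $u-\phi$ has a local minimum at $x$. It is an \emph{$S$-solution} if it is both.

An $S$-subsolution $u$ is \emph{strict at $x$} if, for some $\delta>0$, it is an $(S-\delta g_0)$-subsolution near $x$. The set of points where it is not strict is denoted by $Z(u)$. When $S=A_{g_0}$ we drop $S$ from the terminology; this gives the usual viscosity notions for \eqref{degG}.
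\end{defn}

\begin{rmk}\label{std}
We use the following standard facts. Locally uniform limits and finite maxima of $S$-subsolutions are $S$-subsolutions, and locally uniform limits of $S$-supersolutions are $S$-supersolutions. A $C^{1,1}$ function is an $S$-subsolution (resp.\ $S$-supersolution) if and only if $W_S[u]\in\overline\Gamma$ (resp.\ $W_S[u]\notin\Gamma$) a.e.; compare \cite[Remark 2.2]{DN}. Also, if an $S$-subsolution on $M^n$ is strict on a compact set $K$, then it is an $(S-\rho g_0)$-subsolution on $M^n$ for some smooth $\rho\geq0$ which is positive on $K$.
\end{rmk}

The purpose of this section is to prove:

\begin{thm}\label{pen}
Let $\lu$ be an $S$-subsolution on $M^n$, let $\psi\in C^\infty(M^n)$ satisfy $\psi\geq\lu$, and let $N>0$. There is an $S$-subsolution $u\in C^{1,1}(M^n)$ with the following properties.
\begin{enumerate}
\item[(a)] $\lu\leq u\leq\psi+C_\psi/N$, where $C_\psi=1+\max|\tr W_S[\psi]|$.
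\item[(b)] $u$ is strict on $\{u>\psi\}$.
\item[(c)] If $\phi\in C^2$, $u-\phi$ has a local minimum at $x$ and $W_S[\phi](x)\in\Gamma$, then $F(W_S[\phi])\leq N(u-\psi)_+$ at $x$. In particular, $u$ is an $S$-solution on $\{u<\psi\}$.
\item[(d)] If $N\max Q[\psi]\leq1$, then $|du|^2+|\nabla^2u|\leq C(g_0,\Gamma,S)$ a.e.\ on $M^n$.
\item[(e)] If $\zeta\in C^\infty(M^n;[0,1])$ and $\supp\zeta\subset\{u<\psi\}$, then $\zeta^2(|du|^2+|\nabla^2u|)\leq C(g_0,\Gamma,S,\zeta)$ a.e.\ on $M^n$.
\end{enumerate}
\end{thm}

We stress that the constants in (d) and (e) do not depend on $\lu$, $\psi$ or $N$.

\subsection{An a priori estimate}
The next lemma follows the computation of Chen \cite{Che}. The additional ingredient is the identity \eqref{sign}, which removes the dependence on the $C^2$ norm of the right-hand side.

\begin{lem}\label{est}
Let $h:\R\to(0,\infty)$ be smooth with $h',h''\geq0$, and let $u,\psi\in C^\infty(M^n)$ satisfy
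\[
F(W_S[u])=h(u-\psi),\quad W_S[u]\in\Gamma\quad\text{on }M^n.
\]
Let $\zeta\in C^\infty(M^n;[0,1])$ and $\Lambda\geq0$ be such that
\begin{equation}\label{hyp}
h'(u-\psi)\cdot(Q[\psi]-\Lambda)\leq1\quad\text{on }\supp\zeta.
\end{equation}
Then $\zeta^2(|du|^2+|\nabla^2u|)\leq C(1+\Lambda)$, where $C$ depends only on $g_0$, $\Gamma$ and upper bounds for $\|S\|_{C^2}$ and $\|\zeta\|_{C^2}$.
\end{lem}

\begin{proof}
Write $W=W_S[u]$, $Q=Q[u]$ and $H=h(u-\psi)$. Since $0<\tr W=Q-\frac n2|du|^2+\tr S$, the last inequality in \eqref{F} gives
\begin{equation}\label{Qc}
|du|^2+|\nabla^2u|\leq C(1+Q_+),\qquad\Delta u\geq(1-\tfrac2n)Q-C.
\end{equation}
It therefore suffices to bound $\eta Q$ from above, where $\eta=\zeta^2$.

In an orthonormal frame, the linearised operator is $L\phi=F^{ij}(\phi_{ij}+2u_i\phi_j-u_l\phi_l\delta_{ij})$. Put $E=1+|du|^2+|\nabla^2u|$. Differentiating the equation once and commuting derivatives, we get
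\[
L|du|^2\geq2\langle du,dH\rangle+2F^{ij}u_{il}u_{jl}-C\cF E.
\]
Differentiating twice and using concavity, we get
\[
\Delta H\leq F^{ij}\Delta W_{ij}\leq L\Delta u+2F^{ij}u_{il}u_{jl}-\cF|\nabla^2u|^2+C\cF E.
\]
When these are combined, the terms $F^{ij}u_{il}u_{jl}$ cancel, leaving
\begin{equation}\label{LQ}
LQ\geq\Delta H+2\langle du,dH\rangle+\cF\big(|\nabla^2u|^2-CE\big).
\end{equation}
As $2\langle du,d(u-\psi)\rangle=|du|^2-|d\psi|^2+|d(u-\psi)|^2$, we have
\begin{equation}\label{sign}
\Delta H+2\langle du,dH\rangle=h'\cdot(Q-Q[\psi])+(h'+h'')|d(u-\psi)|^2.
\end{equation}

Let $x_0$ be a maximum point of $\eta Q$. We may assume that $\eta Q\geq1+\Lambda$ at $x_0$. By \eqref{hyp}, the right-hand side of \eqref{sign} is then at least $-1\geq-\cF$ at $x_0$. So \eqref{Qc} and \eqref{LQ} give $LQ\geq\cF(cQ^2-CQ)$ there, with $c=c(n)>0$. Using $\eta\,dQ=-Q\,d\eta$ at $x_0$, together with $|d\eta|^2\leq C\eta$ and $|du|^2\leq CQ$, we find
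\[
0\geq L(\eta Q)=\eta LQ+QL\eta-2Q\eta^{-1}F^{ij}\eta_i\eta_j\geq\cF Q\big(c\,\eta Q-C-C(\eta Q)^{1/2}\big)
\]
at $x_0$. Hence $\eta Q\leq C$ at $x_0$.
\end{proof}

\subsection{Proof of Theorem \ref{pen}}
For $\ep\in(0,1]$, we approximate $Nz_+$ by
\[
h_\ep(z)=\tfrac12\big(Nz+\sqrt{N^2z^2+4\ep^2}\big).
\]
This is a convex diffeomorphism from $\R$ to $(0,\infty)$ with
\[
h_\ep(0)=\ep,\qquad0<h_\ep'<N,\qquad Nz_+\leq h_\ep(z)\leq Nz_++\ep.
\]
As $\ep\to0$, we have $h'_\ep\to0$ uniformly on $(-\infty,-c]$ for each $c>0$.

\begin{lem}\label{sm}
Under the hypotheses of Theorem \ref{pen}, for each $\ep\in(0,1]$ there is $u_\ep\in C^\infty(M^n)$ with $\lu\leq u_\ep\leq\psi+C_\psi/N$ and
\begin{equation}\label{eqe}
F(W_S[u_\ep]+\ep g_0)=h_\ep(u_\ep-\psi),\qquad W_S[u_\ep]+\ep g_0\in\Gamma.
\end{equation}
\end{lem}

\begin{proof}
Choose $s>0$ with $W_S[\psi]+sg_0\in\Gamma$, and put $\xi=h_\ep^{-1}\big(F(W_S[\psi]+(\ep+s)g_0)\big)$. By \eqref{F}, $\xi\geq0$. For $t\in[0,1]$, let $\psi_t=\psi-t\xi$ and consider
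\begin{equation}\label{path}
F\big(W_S[u]+(\ep+ts)g_0\big)=h_\ep(u-\psi_t),\qquad W_S[u]+(\ep+ts)g_0\in\Gamma.
\end{equation}
When $t=1$, $u=\psi$ is a solution. The linearised operator $L-h_\ep'$ is invertible, so the set of $t$ for which \eqref{path} has a smooth solution is open.

Let $u$ solve \eqref{path}. At a maximum point of $u-\psi_t$ we have $W_S[u]\leq W_S[\psi_t]$, so by \eqref{F},
\begin{equation}\label{up}
N\max(u-\psi_t)\leq\tfrac1n\max|\tr W_S[\psi_t]|+\ep+ts.
\end{equation}
At a maximum point $x$ of $\lu-u$ we have $W_S[u]\in\overline\Gamma$. Hence $h_\ep(u-\psi_t)\geq\ep=h_\ep(0)$ at $x$, that is, $u(x)\geq\psi_t(x)$. Since $\lu\leq\psi$, it follows that
\begin{equation}\label{low}
\lu-u\leq t\max\xi\quad\text{on }M^n.
\end{equation}
Lemma \ref{est}, with $\zeta=1$ and $\Lambda=\max_t\max|Q[\psi_t]|$, bounds $du$ and $\nabla^2u$ independently of $t$. As $\lu$ is finite at some point, \eqref{up} and \eqref{low} then bound $u$ in $C^2$. The right-hand side of \eqref{path} is thus bounded away from zero, and the argument of $F$ stays in a compact subset of $\Gamma$. The Evans--Krylov and Schauder estimates (see \cite[Chapters 6 and 17]{GT}) bound all higher derivatives. So \eqref{path} is solvable for all $t\in[0,1]$. At $t=0$, \eqref{up} and \eqref{low} give the stated bounds.
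\end{proof}

\begin{proof}[Proof of Theorem \ref{pen}]
By Lemma \ref{est} with $\zeta=1$ and $\Lambda=\max|Q[\psi]|$, the functions $u_\ep$ are bounded in $C^2$ as $\ep\to0$. A subsequence converges in $C^1$ to some $u\in C^{1,1}(M^n)$ satisfying (a). It is an $(S+\delta g_0)$-subsolution for each $\delta>0$, hence an $S$-subsolution.

Near a point where $u>\psi$, the right-hand side of \eqref{eqe} is bounded away from zero along the subsequence. So $W_S[u_\ep]+\ep g_0$ stays in a compact subset of $\Gamma$ there, and $W_S[u_\ep]-\delta g_0\in\Gamma$ for a fixed $\delta>0$ and small $\ep$. This proves (b).

In (c), we may assume that the minimum is strict. Then $u_\ep-\phi$ has local minima at points $x_\ep\to x$, where $F(W_S[\phi])\leq F(W_S[u_\ep]+\ep g_0)\leq N(u_\ep-\psi)_++\ep$. Now let $\ep\to0$.

In (d), \eqref{hyp} holds with $\zeta=1$ and $\Lambda=0$, since $0<h_\ep'<N$. In (e), $h_\ep'(u_\ep-\psi)\to0$ uniformly on $\supp\zeta$, so \eqref{hyp} holds with $\Lambda=0$ for small $\ep$. In both cases the estimate of Lemma \ref{est} passes to the limit.
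\end{proof}

\begin{cor}\label{app}
Let $u$ be a continuous $S$-subsolution on $M^n$ which is strict on a compact set $K$. Then $u$ is a uniform limit of functions $w\in C^\infty(M^n)$ with $W_S[w]\in\Gamma$ on $K$.
\end{cor}

\begin{proof}
Take $\rho$ as in Remark \ref{std}. Apply Lemma \ref{sm} to $\lu=u$ and the tensor $S-\rho g_0$, with $\ep\leq\min_K\rho$, with $\psi\geq u$ uniformly close to $u$, and with $N$ large.
\end{proof}

\section{Proof of Theorems \ref{reg} and \ref{str}}\label{s3}

\subsection{A comparison principle away from the Aubry set}
In this subsection we assume that there is an $S$-subsolution on $M^n$. We let $\cA_S$ be the intersection of the sets $Z(u)$ over all such subsolutions.

We use the convexity of the set of subsolutions in the variable $e^u$ (see Viaclovsky \cite{Via02}), in the following form. If $u_1,u_2\in C^{1,1}$, $e^u=e^{u_1}+e^{u_2}$ and $\theta=e^{u_1-u}$, then a.e.
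\begin{equation}\label{cvx}
W_S[u]=\theta W_S[u_1]+(1-\theta)W_S[u_2]+\tfrac12\theta(1-\theta)|du_1-du_2|^2g_0.
\end{equation}
This follows from $\nabla^2u+du\otimes du=e^{-u}\nabla^2e^u$ and $du=\theta\,du_1+(1-\theta)du_2$. So if $u_1$ and $u_2$ are $S$-subsolutions, then so is $u$, and $Z(u)\subseteq Z(u_1)\cap Z(u_2)$.

\begin{lem}\label{star}
There is an $S$-subsolution $u_*\in C^{1,1}(M^n)$ with $Z(u_*)=\cA_S$.
\end{lem}

\begin{proof}
If $x\notin\cA_S$, there is an $(S-\rho g_0)$-subsolution on $M^n$ for some smooth $\rho\geq0$ with $\rho(x)>0$. By Theorem \ref{pen}, there is one in $C^{1,1}$. As an $S$-subsolution, it is strict near $x$. Hence there are $S$-subsolutions $u_1,u_2,\ldots\in C^{1,1}(M^n)$ with $\bigcap_iZ(u_i)=\cA_S$. (If $\cA_S=M^n$, any $C^{1,1}$ $S$-subsolutions will do.) After adding constants, we may assume $\|e^{u_i}\|_{C^{1,1}}\leq2^{-i}$. Put $u_*=\log\sum_ie^{u_i}$. For each $i$, the function $\log\sum_{j\neq i}e^{u_j}$ is a $C^{1,1}$ $S$-subsolution, by \eqref{cvx} and uniform convergence. One more application of \eqref{cvx} shows that $u_*$ is an $S$-subsolution with $Z(u_*)\subseteq Z(u_i)$.
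\end{proof}

\begin{lem}\label{cp}
Let $U\subsetneq M^n$ be a non-empty open set disjoint from $\cA_S$. Let $u_1\in C^{1,1}(M^n)$ be an $S$-subsolution, and let $u_2\in C^0(\overline U)$ be an $S$-supersolution on $U$. Then $\max_{\overline U}(u_1-u_2)=\max_{\partial U}(u_1-u_2)$.
\end{lem}

\begin{proof}
If not, then $\max_{\overline{U'}}(u_1-u_2)>\max_{\partial U'}(u_1-u_2)$ for some open $U'\Subset U$. The $S$-subsolutions $\log(e^{u_1}+se^{u_*})$, $s>0$, are strict on $\overline{U'}$ and tend uniformly to $u_1$ as $s\to0$. By Corollary \ref{app}, there is therefore a smooth $w$ with $W_S[w]\in\Gamma$ on $\overline{U'}$ such that $u_2-w$ has a local minimum in $U'$. This is impossible for an $S$-supersolution.
\end{proof}

\subsection{Proof of Theorem \ref{reg}}
Let $u$ be a continuous solution on $\Omega$ and let $p\in\Omega$. We may assume that $u(p)=0$. A small neighbourhood of $p$ embeds isometrically into a closed manifold, so we may also assume that $\Omega\subset(M^n,g_0)$. Let $d$ be the distance from $p$, and $B_r=\{d<r\}$.\medskip

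\noindent\textbf{Step 1:} We extend $u$ to a global subsolution for a modified tensor $S$. Let $v=\frac12+d^2/r^2$. On $\overline{B_{2r}}$, as $r\to0$,
\[
v\,A_{g_{\log v}}=\nabla^2v-\frac{|dv|^2}{2v}g_0+vA_{g_0}=\frac1{r^2v}g_0+O(1).
\]
Fix $r$ so small that, on $\overline{B_{2r}}\subset\Omega$, this tensor is positive definite and $\frac45<e^u<\frac54$. Extend $\log v$ from $\overline{B_{2r}}$ to a function $\phi\in C^\infty(M^n)$. Then $\phi<u$ on $\overline{B_{r/2}}$ and $\phi>u$ near $\partial B_r$.

Let $S=A_{g_0}+\chi g_0$, where $\chi\geq0$ is smooth, vanishes on $B_r$, and is so large outside $B_{2r}$ that $W_S[\phi]>0$ on $M^n$. Then $\cA_S=\emptyset$. The function $\lu$ equal to $\max\{u,\phi\}$ on $B_r$ and to $\phi$ elsewhere is a continuous $S$-subsolution on $M^n$, and $\lu=u$ on $\overline{B_{r/2}}$.\medskip

\noindent\textbf{Step 2:} Given $\delta\in(0,\frac12)$, choose a smooth $\psi\geq\lu$ with
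\[
\psi\leq u+\delta\ \text{ on }\partial B_{r/2},\qquad\psi\geq u+1\ \text{ on }\overline{B_{r/3}}.
\]
Let $u^\delta$ be given by Theorem \ref{pen} with $N=C_\psi/\delta$. By (a) and Lemma \ref{cp},
\[
u\leq u^\delta\leq u+2\delta\quad\text{on }B_{r/2}.
\]
In particular $u^\delta<\psi$ on $\overline{B_{r/3}}$. By (e), the functions $u^\delta$ are bounded in $C^{1,1}(B_{r/4})$ independently of $\delta$. Letting $\delta\to0$ gives $u\in C^{1,1}(B_{r/4})$.\qed

\subsection{Proof of the first two statements in Theorem \ref{str}}
From now on $S=A_{g_0}$, and $u_*$ is the subsolution given by Lemma \ref{star}.

If there is an admissible metric, then clearly $\cA=\emptyset$. The converse follows from Corollary \ref{app}, applied to $u_*$ with $K=M^n$.

Suppose that $\cA\neq\emptyset$. Let $\psi_i$ be smooth functions decreasing pointwise to $\hat u$. Choose $N_i>0$ so small that
\[
N_i\max Q[\psi_i]\leq1,\qquad N_i(1+\max|\psi_i|)\leq1/i.
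\]
Let $u_i\geq\hat u$ be given by Theorem \ref{pen}, applied to $\hat u$, $\psi_i$ and $N_i$. No subsolution is strict at a point of $\cA$, so (b) implies that $u_i\leq\psi_i$ on $\cA$. Thus the sequence $u_i$ is bounded above at a point of $\cA$, and bounded below at a point where $\hat u$ is finite. By (d), a subsequence converges in $C^1$ to a subsolution $u\in C^{1,1}(M^n)$. It satisfies $u\geq\hat u$ on $M^n$ and $u=\hat u$ on $\cA$.

Suppose that $u$ is not a supersolution. Then there is $\phi\in C^2$ such that $u-\phi$ has a strict local minimum at a point $x$ where $A_{g_\phi}\in\Gamma$. By (c), there are points $x_i\to x$ with $F(A_{g_\phi}(x_i))\leq N_i\max(u_i-\psi_i)_+\to0$, a contradiction. Hence $u$ is a solution.

Finally, two continuous solutions which agree on $\cA$ are $C^{1,1}$ by Theorem \ref{reg}. If $\cA\neq M^n$, they agree on $U=M^n\setminus\cA$ by Lemma \ref{cp}.\qed

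\subsection{The size of the Aubry set}
Let
\[
\nabla_*^2\phi=\nabla^2\phi+du_*\otimes d\phi+d\phi\otimes du_*-\langle du_*,d\phi\rangle g_0
\]
be the Hessian with respect to $g_{u_*}$. Its coefficients are continuous. We first show that $\cA$ obeys a maximum principle.

\begin{lem}\label{mp}
If $\phi$ is smooth near $z_0\in\cA$ and $\phi|_{\cA}$ has a strict local maximum at $z_0$, then $\nabla_*^2\phi(z_0)\notin\Gamma$.
\end{lem}

\begin{proof}
Suppose otherwise, and assume $\phi(z_0)=0$. Choose a closed ball $D$ centred at $z_0$ such that $\nabla_*^2\phi\in\Gamma$ on $D$ and $\phi<0$ on $\cA\cap D\setminus\{z_0\}$. Let $D'$ be the concentric open ball of half the radius. For small $\delta>0$, the compact set $K=(D\setminus D')\cap\{\phi\geq-\delta\}$ is disjoint from $\cA$.

Let $\eta\geq0$ be smooth, supported in the interior of $D$, and equal to $1$ on $D'$. For $s>0$ put
\[
\chi=(\phi+\delta)_+,\qquad V=1+s\eta\chi^3\in C^2(M^n),\qquad u=u_*+\log V.
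\]
Then, almost everywhere,
\[
V(A_{g_u}-A_{g_{u_*}})=\nabla_*^2V-\frac{|dV|^2}{2V}g_0=:B.
\]
Outside $D'\cup K$ we have $B=0$. On $K$, $u_*$ is strict and $B=O(s)$. On $D'$,
\[
B\geq3s\chi^2\big(\nabla_*^2\phi-Csg_0\big).
\]
For small $s$, the right-hand side lies in $\overline\Gamma$ on $D'$, and in $\Gamma$ at $z_0$. So $u$ is a subsolution on $M^n$ which is strict at $z_0$. This contradicts $z_0\in\cA$.
\end{proof}

\begin{proof}[Proof of the third statement in Theorem \ref{str}]
Put $m=n-\ell+1$, and suppose that $U$ meets $\cA$ but $\cH^m(\cA\cap U)=0$. Choose coordinates in which $0\in\cA$ and $\{|z|\leq1\}\subset U$. In this proof, norms and inner products are Euclidean. Let $E=\cA\cap\{|z|\leq1\}$ and consider the convex function
\[
\Phi(y)=\max_{z\in E}\big(y\cdot z-\tfrac12|z|^2\big),\qquad y\in\R^n.
\]
Wherever $\Phi$ is differentiable, $D\Phi(y)$ is the maximiser, that is, the point of $E$ nearest to $y$. In particular $|D\Phi(y)|\leq2|y|$. By Alexandrov's theorem, at almost every point $\Phi$ has a second order Taylor expansion, and its Hessian $D^2\Phi\geq0$ is the approximate differential of $D\Phi$.\medskip

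\noindent\textbf{Step 1:} We claim that $\operatorname{rank}D^2\Phi\leq m-1$ a.e. Suppose not. After permuting coordinates, the leading principal $m\times m$ minor of $D^2\Phi$ is non-zero on a set $G$ of positive measure. An a.e.\ approximately differentiable map agrees with a $C^1$ map outside a set of arbitrarily small measure \cite[3.1.8 and 3.1.16]{Fed}. So, after shrinking $G$, there is a $C^1$ map $\Psi$ with $\Psi=D\Phi$ and $D\Psi=D^2\Phi$ on $G$. Near a density point of $G$ lying in $G$, the map
\[
y\mapsto(\Psi_1(y),\dots,\Psi_m(y),y_{m+1},\dots,y_n)
\]
is a $C^1$ diffeomorphism, so the image of $G$ has positive measure. But this image lies in $\pi(E)\times\R^{n-m}$, where $\pi$ is the projection to $\R^m$. That set is null, because $\cH^m(E)=0$. This proves the claim.\medskip

\noindent\textbf{Step 2:} Fix $y_0$ with $|y_0|<\frac12$ at which $\Phi$ has a second order expansion and $P=D^2\Phi(y_0)$ satisfies $\dim\ker P\geq n-m+1=\ell$. Let $z_0=D\Phi(y_0)\in E$. As $|z_0|<1$, the sets $E$ and $\cA$ coincide near $z_0$. Fix $t>0$ and put $P_t=P+tI$. For $z\in E$ and small $\xi\in\R^n$,
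\[
(y_0+\xi)\cdot z-\tfrac12|z|^2\leq\Phi(y_0+\xi)\leq y_0\cdot z_0-\tfrac12|z_0|^2+z_0\cdot\xi+\tfrac12P_t\xi\cdot\xi.
\]
For $z\in\cA$ near $z_0$ we may take $\xi=P_t^{-1}(z-z_0)$. Rearranging, we obtain
\[
\phi_t(z):=(y_0-z_0)\cdot(z-z_0)+\tfrac12P_t^{-1}(z-z_0)\cdot(z-z_0)-|z-z_0|^2\leq-\tfrac12|z-z_0|^2.
\]
So $\phi_t|_{\cA}$ has a strict local maximum at $z_0$. Since $d\phi_t(z_0)$ does not depend on $t$, we have $t\nabla_*^2\phi_t(z_0)=tP_t^{-1}+O(t)$. As $t\to0$, this tends to the matrix of the orthogonal projection onto $\ker P$. The limit is a nonnegative bilinear form of rank at least $\ell$, and so lies in $\Gamma$ by \eqref{rank}. For small $t$ this contradicts Lemma \ref{mp}.
\end{proof}

\section{Rigidity when $k=2$ or $g_0$ is locally conformally flat}\label{s4}

In this section $\Gamma=\Gamma_k^+$. Theorem \ref{main} will follow from Theorem \ref{str} and the next result.

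\begin{prop}\label{rig}
Assume that $k=2$ or that $g_0$ is locally conformally flat. If $u\in C^{1,1}(M^n)$ is a solution and $\hat u$ is a subsolution to \eqref{deg}, then $\hat u-u$ is constant.
\end{prop}

Recall that the Newton tensors of a symmetric matrix $A$ are defined by $\langle T_j(A),A'\rangle=\frac d{dt}\big|_{t=0}\sigma_{j+1}(A+tA')$. They satisfy
\begin{equation}\label{newt}
\begin{gathered}
\tr T_j(A)=(n-j)\sigma_j(A),\qquad\langle T_j(A),A\rangle=(j+1)\sigma_{j+1}(A),\\
\langle T_j(A),A'\rangle\geq0\quad\text{for }A,A'\in\overline{\Gamma_{j+1}^+},
\end{gathered}
\end{equation}
where $\sigma_0=1$. For a smooth metric $g$, the tensor $T_j(g^{-1}A_g)$ is divergence-free when $j\leq1$, by the contracted Bianchi identity. It is divergence-free for every $j$ when $g$ is locally conformally flat \cite{Via00}.

\begin{proof}[Proof of Proposition \ref{rig}]
\textbf{Step 1:} Suppose first that $\hat u\in C^{1,1}$. Let $g=g_u$ and $V=e^{\hat u-u}$, and write $\sigma_j$, $T_j$ for $\sigma_j(g^{-1}A_g)$, $T_j(g^{-1}A_g)$. Almost everywhere, we have $\sigma_0,\dots,\sigma_{k-1}\geq0$, $\sigma_k=0$ and
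\[
B:=V(A_{g_{\hat u}}-A_g)=\nabla_g^2V-\frac{|dV|_g^2}{2V}g.
\]
For $0\leq j\leq k-1$ we have $\int_{M^n}\langle T_j,\nabla_g^2V\rangle_g\,dv_g=0$. Indeed, this identity holds for arbitrary smooth $u$ and $V$, since $T_j$ is then divergence-free, and it is preserved under convergence of $u$ and $V$ in $W^{2,n+1}$. By \eqref{newt}, it follows that
\begin{equation}\label{int}
\int_{M^n}\langle T_j,B\rangle_g\,dv_g=-\frac{n-j}2\int_{M^n}\sigma_j\frac{|dV|_g^2}V\,dv_g,\qquad0\leq j\leq k-1.
\end{equation}

We show by downward induction on $j=k,\dots,0$ that
\begin{equation}\label{ind}
\sigma_j|dV|_g^2=0\quad\text{a.e. on }M^n.
\end{equation}
This is clear for $j=k$. Suppose that it holds for $j+1$. Almost everywhere on $\{dV\neq0\}$ we then have $\sigma_{j+1}=0$, and so by \eqref{newt},
\[
\langle T_j,B\rangle_g=V\langle T_j,A_{g_{\hat u}}\rangle_g\geq0.
\]
Almost everywhere on $\{dV=0\}$ we have $\nabla_g^2V=0$, because $dV$ is Lipschitz, and so $B=0$. Thus the left-hand side of \eqref{int} is nonnegative. Since $\sigma_j\geq0$, this gives \eqref{ind} for $j$.

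For $j=0$, \eqref{ind} says that $V$ is constant.\medskip

\noindent\textbf{Step 2:} For general $\hat u$, let $\psi_i$ be smooth functions decreasing pointwise to $\hat u$. Theorem \ref{pen} with $N=iC_{\psi_i}$ gives $C^{1,1}$ subsolutions $u_i$ with $\hat u\leq u_i\leq\psi_i+1/i$. By Step 1, $u_i=u+c_i$ for constants $c_i$. Since $u_i\to\hat u$ pointwise and $\hat u\not\equiv-\infty$, the $c_i$ converge to some $c\in\R$, and $\hat u=u+c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\hat u$ is a solution, then no $g_w\in[g_0]$ satisfies \eqref{adm}, as one sees at a minimum point of $\hat u-w$. Conversely, if no metric in $[g_0]$ satisfies \eqref{adm}, then Theorem \ref{str} provides a $C^{1,1}$ solution to \eqref{deg}. The first statement now follows from Proposition \ref{rig}.

For the second statement, note that $\cA\subseteq Z(\hat u)$. By the third statement in Theorem \ref{str}, $\cA=\emptyset$. By the first statement in that theorem, there is an admissible metric.
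\end{proof}

\section{Counterexamples when $k\geq3$}\label{s5}

We prove Theorem \ref{ex} for any cone $\Gamma$ with $\ell\geq3$, with $\ell$ in place of $k$. Put $m=n-\ell+1$. The obstruction we use is the following.

\begin{lem}\label{obs}
Suppose that $A_{g_0}\in\overline\Gamma$ on $M^n$. Let $\Sigma$ be a closed totally geodesic submanifold of dimension $m$ such that $A_{g_0}(X,X)=0$ for all $X\in T\Sigma$. Then $\Sigma\cap\cA\neq\emptyset$. In particular, $[g_0]$ contains no admissible metric.
\end{lem}

\begin{proof}
Otherwise, Lemma \ref{star} and Corollary \ref{app} give a smooth $w$ with $A_{g_w}\in\Gamma$ along $\Sigma$. At a maximum point of $w|_\Sigma$, we have $dw(X)=0$ and $\nabla^2w(X,X)\leq0$ for $X\in T\Sigma$. Hence $A_{g_w}\leq0$ on $T\Sigma$ at that point, and $A_{g_w}$ has at most $n-m=\ell-1$ positive eigenvalues. This contradicts \eqref{rank}.
\end{proof}

\subsection{Ellipsoids}\label{ell}

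\begin{proof}[Proof of the first statement in Theorem \ref{ex}]
Let $p=\ell-1\geq2$, so that $m+p=n$. For $c\in(0,1)$, let $g_0$ be the induced metric on
\[
M^n=\{(x,y)\in\R^{m+1}\times\R^p:c|x|^2+|y|^2=1\}.
\]
The sphere $\Sigma=M^n\cap\{y=0\}$ is totally geodesic, being the fixed point set of an isometry. The second fundamental form of $M^n$ is a positive multiple of the restriction of $c|dx|^2+|dy|^2$ to the tangent space. Up to a common positive factor, the principal curvatures are therefore
\[
\kappa=(\underbrace{c,\dots,c}_m,s,\underbrace{1,\dots,1}_{p-1}),\qquad s=1-\frac{(1-c)|y|^2}{c^2|x|^2+|y|^2}\in[c,1].
\]
We have $s=1$ exactly on $\Sigma$, and there the first $m$ principal directions span $T\Sigma$.

By the Gauss equation, the eigenvalues of $A_{g_0}$ are, up to a common positive factor,
\[
a_i=(n-1)\kappa_i(\sigma_1(\kappa)-\kappa_i)-\sigma_2(\kappa).
\]
Since $a_i-a_j=(n-1)(\kappa_i-\kappa_j)(\sigma_1(\kappa)-\kappa_i-\kappa_j)$, the smallest of these is $a_1=\dots=a_m$. Regard it as a polynomial $a(c,s)$. Then
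\[
a(0,1)=-\frac{p(p-1)}2<0,\qquad a(1,1)=\frac{(n-1)(n-2)}2>0,
\]
so we may fix $c\in(0,1)$ with $a(c,1)=0$. Moreover,
\[
\partial_sa=(n-1)c-(mc+p-1)=-(p-1)(1-c).
\]
Hence $a(c,s)=(p-1)(1-c)(1-s)$. It follows that $A_{g_0}\geq0$ on $M^n$, $A_{g_0}>0$ on $M^n\setminus\Sigma$, and $A_{g_0}=0$ on $T\Sigma$. Lemma \ref{obs} completes the proof.
\end{proof}

In this example $\cA=\Sigma$. Indeed, $\cA$ is a non-empty subset of $\Sigma$ which is invariant under $O(m+1)$.

\subsection{Non-uniqueness}

\begin{proof}[Proof of the second statement in Theorem \ref{ex}]
\textit{Case 1: $n\geq4$.} Let $g_1$ be a metric on $S^2$ with Gauss curvature $K$, let $g_2$ be the unit round metric on $S^{n-2}$, and let $g_0=g_1+g_2$. Put $K_0=\frac12n(n-3)$ and $\gamma=\frac12(n-1)(n-2)$. Since $R_{g_0}=2K+(n-2)(n-3)$,
\begin{equation}\label{prod}
A_{g_0}=\Big(\frac{K_0-K}{2\gamma}+\frac{K-(n-3)}{n-2}\Big)g_1+\frac{K_0-K}{2\gamma}\,g_2.
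\end{equation}
When $K=K_0$, the coefficient of $g_1$ equals $\frac{n-3}2>0$.

Let $x_3$ be the height function on $S^2$. Choose non-zero smooth functions $b_0,b_1,\dots$ on $S^2$ which are even under the antipodal map and have pairwise disjoint supports. We require that $b_0=x_3^2$ near the equator, and that $\|b_i\|_{C^i}\leq2^{-i}$ for $i\geq1$. Put $b=\sum_ib_i$. Let $\bar g$ be the round metric of curvature $K_0$. The kernel of $\Delta_{\bar g}+2K_0$ consists of odd functions. By the implicit function theorem in H\"older spaces of even functions, and elliptic regularity, for small $\ep>0$ the equation
\[
\Delta_{\bar g}\phi+K_0(e^{2\phi}-1)=\gamma\ep^2|db|_{\bar g}^2
\]
has a smooth solution with $\|\phi\|_{C^2}=O(\ep^2)$. The metric $g_1=e^{2\phi}\bar g$ then has
\begin{equation}\label{K}
K=K_0-\gamma\ep^2|db|_{g_1}^2.
\end{equation}

For any choice of signs, let $u=\ep\sum_i\pm b_i$, regarded as a smooth function on $S^2\times S^{n-2}$. Then $|du|=\ep|db|$, and $\nabla^2u+du\otimes du$ has components only along $S^2$. By \eqref{prod} and \eqref{K}, the same is true of $A_{g_u}$. Along $S^2$ we have $A_{g_u}=\frac{n-3}2g_1+O(\ep)$, uniformly in the choice of signs. For small $\ep$, $A_{g_u}$ is thus nonnegative of rank two, and so lies in $\partial\Gamma$ by \eqref{rank}. These uncountably many solutions are distinct and all vanish on the equator, so no two of them differ by a constant. If we replace $b_0$ by $\operatorname{sgn}(x_3)b_0$, the same computation holds a.e.\ and gives a $C^{1,1}$ solution which is not $C^2$.\medskip

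\textit{Case 2: $n=3$.} Here $\ell=3$ and $m=1$. Let $(S^2,g_1)$ be a nearly round prolate spheroid, scaled so that $3<K\leq5$, with $K=5$ exactly at the two poles. Regard the Hopf fibration $\pi:S^3\to S^2$ as a principal bundle whose structure group is a circle of length $2\operatorname{Area}(g_1)$. For a suitable orientation, it has a connection form $\theta$ with $d\theta=2\pi^*dv_{g_1}$. Let $g_0=\pi^*g_1+\theta\otimes\theta$. The fibres are geodesics, and O'Neill's formulae (see \cite[Chapter 9]{Bes}) give $\Ric_{g_0}=(K-2)\pi^*g_1+2\,\theta\otimes\theta$. Hence
\[
A_{g_0}=\frac{K-3}2\,\pi^*g_1+\frac{5-K}2\,\theta\otimes\theta.
\]
Thus $A_{g_0}\geq0$, and $A_{g_0}>0$ outside the fibres $\Sigma_0$ and $\Sigma_1$ over the poles. By Lemma \ref{obs}, both of these fibres meet $\cA$.

Let $\zeta$ be a smooth function equal to $0$ near $\Sigma_0$ and to $1$ near $\Sigma_1$. For all small $|s|$, the function $s\zeta$ is a subsolution. By Theorem \ref{str}, there is a $C^{1,1}$ solution $u_s$ equal to $0$ on $\cA\cap\Sigma_0$ and to $s$ on $\cA\cap\Sigma_1$. No two of the $u_s$ differ by a constant.
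\end{proof}

\section{Geometric applications}\label{s6}

\subsection{The $\sigma_k$-Yamabe problem and Ricci pinching (Corollaries \ref{yam} and \ref{ric})}

\begin{proof}[Proof of Corollary \ref{yam}]
By Theorem \ref{main} with $\hat u=0$, some metric in $[g_0]$ satisfies \eqref{adm}. Under that assumption, a metric satisfying \eqref{adm} and $\sigma_k\equiv1$ is known to exist when $k=2$ \cite{CGY02b,GW06,GV07,STW} and when $g_0$ is locally conformally flat \cite{GW03a,LL}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ric}]
Take $\Gamma=\Gamma_n^+$, so that $m=1$, in Section \ref{ell}. Then $a(c,1)=(n-1)(n-2)(c-\frac12)$, and so $c=\frac12$.
\end{proof}

\subsection{Nonlinear Green's functions (Theorem \ref{green})}

\begin{proof}[Proof of Theorem \ref{green}]
Let $e^{-\frac{n-2}2\hat u}$ be a Green's function. Setting $\hat u(p_i)=-\infty$ makes $\hat u$ a subsolution on $M^n$. By the second statement in Theorem \ref{str}, $\hat u$ is finite on $\cA$, so $p_i\notin\cA$. Since $\hat u\notin C^{1,1}(M^n)$, the first numbered statement follows from Theorem \ref{main}. The second numbered statement follows from the converse assertion, by choosing the poles outside $\Sigma$.

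To prove the converse, suppose that $(-1,1,\dots,1)\in\Gamma$, that a subsolution exists and that $p_1,\dots,p_\nu\notin\cA$. Let $L_0=-\Delta+\frac{n-2}{4(n-1)}R_{g_0}$. Every $C^{1,1}$ subsolution $u$ satisfies $L_0e^{-\frac{n-2}2u}\geq0$ a.e., and for $u_*$ the inequality is strict near $p_1$. Integrating against a first eigenfunction, we see that the first eigenvalue of $L_0$ is positive. So there is a positive solution $G$ to $L_0G=0$ away from the poles with $d_{g_0}(x,p_i)^{n-2}G(x)\to c_i$ as $x\to p_i$. Put $\overline u=-\frac2{n-2}\log G$. As in \cite{LN}, we use $\overline u$ as one barrier and construct the other from radial functions.\medskip

\noindent\textbf{Step 1:} We construct a continuous subsolution $u_1$ on $M^n$ which is smooth and strict near the poles. Let $D\subset M^n\setminus\cA$ be a union of small disjoint closed balls centred at the poles. Let $\zeta$ be smooth and supported in the interior of $D$, with $\zeta(p_i)=1$. For small $t>0$, the function $u_*+t(\zeta-\frac12)$ is a subsolution which is strict on $D$. By Corollary \ref{app}, it lies within $t/4$ of a smooth $w$ with $A_{g_w}\in\Gamma$ on $D$. Then $w>u_*$ near the poles and $w<u_*$ near $\partial D$. We take $u_1=\max\{u_*,w\}$ on $D$, and $u_1=u_*$ elsewhere.\medskip

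\noindent\textbf{Step 2:} We construct a subsolution $\lu$ on $M^n$, continuous away from the poles, such that $\lu-\overline u\to0$ at each pole. Choose $\beta\in(0,1)$ with $(-1-\beta,1,\dots,1)\in\Gamma$. Near $p_i$, let $r$ be the distance from $p_i$ in the smooth metric $g_1=g_{u_1}$. For $a_i>0$ and $0<\ep\leq1/a_i$, put
\[
U_i=-\frac2\beta\log(1+\ep a_ir^{-\beta}),\qquad\alpha=rU_i'(r)\in(0,2),\qquad q=\alpha-\frac{\alpha^2}2.
\]
Then $r\alpha'=-\beta q$, and $r^2\alpha/q=r^2+\ep a_ir^{2-\beta}\leq2r$ for $r\leq1$. Since $\nabla_{g_1}^2r=r^{-1}(g_1-dr\otimes dr)+O(r)$, we obtain
\[
A_{g_{u_1+U_i}}-A_{g_1}=\frac q{r^2}\big(g_1-(2+\beta)\,dr\otimes dr+O(r)\big),
\]
uniformly in $\ep$ and $a_i$. Fix $r_0>0$ such that $A_{g_1}\in\Gamma$ for $r\le r_0$ and the right-hand side lies in $\Gamma$ for $0<r\leq r_0$. Let $\chi_i$ be a cutoff function supported in $\{r<r_0\}$ and equal to $1$ on $\{r\leq r_0/2\}$. As $\ep\to0$, $U_i\to0$ in $C^2$ on $\{r_0/2\leq r\leq r_0\}$. For small $\ep$, it follows that
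\[
\lu=u_1+\sum_i\chi_iU_i+\frac2\beta\log\ep
\]
is a subsolution on $M^n$. Near $p_i$, we have $\lu=2\log d_{g_0}(\cdot,p_i)-u_1(p_i)-\frac2\beta\log a_i+o(1)$. So we can fix the $a_i$, independently of $\ep$, such that $\lu-\overline u\to0$ at each pole.\medskip

\noindent\textbf{Step 3:} For small $\delta>0$, let $M_\delta$ be the complement of the open $g_0$-balls of radius $\delta$ about the poles. By Step 2, $\omega_\delta:=\max_{\partial M_\delta}|\lu-\overline u|\to0$ as $\delta\to0$. Choose a smooth $\psi\geq\lu$ with $\psi\leq\lu+\delta$ on $\partial M_\delta$ and $\psi\geq\overline u+1$ on $M_{2\delta}$. Let $u^\delta$ be given by Theorem \ref{pen} with $N=C_\psi/\delta$. The function $e^{-\frac{n-2}2u^\delta}/G$ is superharmonic on $M_\delta$ for the scalar-flat metric $g_{\overline u}$. By (a) and the minimum principle,
\[
\lu\leq u^\delta\leq\overline u+\omega_\delta+2\delta\quad\text{on }M_\delta.
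\]
For small $\delta$ we therefore have $u^\delta<\psi$ on $M_{2\delta}$. By (c) and (e), a subsequence of $u^\delta$ converges, locally uniformly away from the poles, to a solution $u$ of \eqref{degG}. Since $\lu\leq u\leq\overline u$, the function $e^{-\frac{n-2}2u}$ is a Green's function with the required poles and strengths.
\end{proof}

\end{document}
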